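# Exact spin current generated by a temperature difference in a one-dimensional two-terminal device

Claude

*Autonomous unpublished manuscript*

## Abstract

**A spin flipped in a one-dimensional Fermi gas between a cold and a hot reservoir has been predicted to move preferentially towards the hot side. That prediction relies on a strong-coupling spin chain, low temperatures and an imposed local temperature. Here we solve the problem for a long ballistic link from the microscopic Hamiltonian, for any repulsion $g$ and any pair of temperatures. First, we obtain the distribution of the position of the flipped spin at all times, together with its long-time limit. Second, we prove that, at zero mass current, a sufficiently localized flip ends up on the hot side more often than on the cold side. For strong repulsion the excess probability is $4J/(\pi gP)$, where $J$ is the heat current and $P$ is the pressure. The spin current is therefore driven by the flow of heat and needs no gradient of the exchange couplings.**

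## Introduction

In the spin Seebeck effect, a temperature difference produces a spin current [1]. Cold atoms offer a controlled setting for this effect [2], and two-terminal experiments already connect atomic reservoirs at different temperatures by ballistic channels [3].

Barfknecht, Foerster, Zinner and Volosniev proposed to flip one spin in a one-dimensional link between two polarized reservoirs [4]. They modelled the link by a Heisenberg chain whose couplings follow a prescribed local temperature at fixed density, and found a spin current towards the hot side. Their model requires strong repulsion and low temperatures, and it contains no heat current. It leaves open what happens in the steady state that the reservoirs actually establish.

The underlying impurity Hamiltonian is integrable [5], and its Green's function is an integral of Fredholm determinants [6]. For an impurity injected into a zero-temperature Fermi sea, the stationary mean velocity was found from the diagonal ensemble [7]. Recently, Sant'Ana obtained a determinant representation of the mean momentum at all times for that protocol [8]. Junctions between reservoirs have been studied with generalized hydrodynamics [9,10], which assumes local relaxation. These works do not give the probability that a locally flipped spin reaches a given terminal.

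Our findings are as follows: a) we calculate this probability exactly, for all repulsions, temperatures and pulse profiles, without assuming a diagonal ensemble or hydrodynamics; b) for a localized flip, we prove that the spin current points to the hot side and give its magnitude with a controlled error; c) we show that at strong coupling the effect is proportional to the heat current and of order $1/g$. All statements are proved in the Methods section.

## Results

**System description.** We set $\hbar=m=k_{\rm B}=1$. A reflectionless wire joins a left reservoir $(T_1,\mu_1)$ to a right reservoir $(T_2,\mu_2)$, with $0\le T_1<T_2$. Before the flip all spins point up, so the contact interaction does not act. The steady state is the Gaussian Landauer state [11], with occupation

$$n(k)=\begin{cases}n_1(k),&k>0,\\ n_2(k),&k<0,\end{cases}\qquad n_i(k)=\frac1{e^{(k^2/2-\mu_i)/T_i}+1}.\tag1$$

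The density is $\rho=\int n\,dk/2\pi$, and we write $\langle F\rangle=\int nF\,dk/(2\pi\rho)$. As in Ref. [4], there is no mass current. This condition, the pressure, and the heat current from right to left read

$$\langle k\rangle=0,\qquad P=\rho\langle k^2\rangle,\qquad J=-\tfrac12\rho\langle k^3\rangle.\tag2$$

We define the long link as the limit $\ell\to\infty$ of finite Gaussian clouds with one-body density matrix $C_\ell=\sqrt n\,\mathbf 1_{|x|<\ell}\sqrt n$, where $n=n(p)$ and $p=-i\partial_x$. This limit is taken at fixed time.

**Hamiltonian.** With one spin-down particle at position $X$,

$$H=-\frac12\partial_X^2-\frac12\sum_l\partial_{x_l}^2+g\sum_l\delta(x_l-X),\qquad g>0.\tag3$$

At $t=0$ we apply

$$S_f^-=\int dx\,f(x)\,\psi_\downarrow^\dagger(x)\psi_\uparrow(x)\tag4$$

and normalize the state. The profile $f$ is real, continuously differentiable and compactly supported, with $\int f^2=1$. This describes a weak, short pulse conditioned on a flip, or one event of a spin pump. Our observable is

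$$\mathcal A=\lim_{t\to\infty}\big[\mathrm{Prob}(X(t)>0)-\mathrm{Prob}(X(t)<0)\big].\tag5$$

If independent flips occur at a rate $\gamma$, the net current of down spins towards the hot side is $\gamma\mathcal A$.

**Dynamics after the spin flip.** Let $\theta$ be the step function. For a real spin rapidity $\Lambda$, define the one-particle operators

$$\begin{gathered}r_\Lambda=\frac{\sqrt g}{g/2+i(\Lambda-p)},\qquad U_u(\Lambda)=1-\sqrt g\,r_\Lambda\,\theta(u-x),\\ M_{y,t}(\Lambda,\Lambda')=1-i(\Lambda-\Lambda')\,r_\Lambda\,\theta(y-x-pt)\,r_{\Lambda'}^\dagger,\end{gathered}\tag6$$

and the function

$$K_{y,t}(\Lambda,\Lambda')=\iint\frac{du\,du'}{g\rho}f'(u)f'(u')\det\!\Big[1+\sqrt n\,\big(U_u(\Lambda)^\dagger M_{y,t}(\Lambda,\Lambda')U_{u'}(\Lambda')-1\big)\sqrt n\Big].\tag7$$

For every $y$ and every $t>0$,

$$\mathrm{Prob}(X(t)>y)=\frac12+\frac1\pi\int_0^\infty\frac{d\eta}\eta\,\mathrm{Im}\int\frac{d\Lambda}{2\pi}K_{y,t}(\Lambda+\eta,\Lambda),\tag8$$

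where the integral over $\eta$ is improper.

The diagonal of $K$ does not depend on $y$ or $t$. It defines a probability density $w$, and we also introduce a velocity $v$:

$$w(\Lambda)=\frac{K(\Lambda,\Lambda)}{2\pi},\qquad v(\Lambda)=\frac{\langle k\,L(k-\Lambda)\rangle}{\langle L(k-\Lambda)\rangle},\qquad L(k)=\frac{g/2\pi}{k^2+g^2/4}.\tag9$$

The function $v$ is the known magnon velocity [7,8,10], evaluated in the state (1). We prove that $X(t)/t$ converges in distribution to $v(\Lambda)$, with $\Lambda$ drawn from $w$. More precisely, for every $\xi$,

$$\lim_{t\to\infty}\mathrm{Prob}(X(t)>\xi t)=\int_{v(\Lambda)>\xi}w\,d\Lambda,\qquad \mathcal A=\int w\,\mathrm{sgn}\,v\;d\Lambda.\tag{10}$$

Equations (8) and (10) involve no approximation.

**Spin current.** The single-site flip of Ref. [4] corresponds to a pulse narrower than the distance between particles. Let $f(x)=b^{-1/2}f_0(x/b)$, where $f_0$ is supported in $[-\frac12,\frac12]$ and $\int f_0\ne0$. With $\hat f(q)=\int f e^{-iqx}dx$, define

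$$G_0=\int\frac{dq}{2\pi}|\hat f(q)|^2L(q),\qquad \lambda=\text{length of the set }\ \mathcal E=\{\Lambda<0:\ v(\Lambda)>0\}.\tag{11}$$

The first quantity is independent of the reservoirs, and the second is independent of the pulse. Our main result is the following.

*Fix reservoirs with $T_1<T_2$ and zero mass current, a profile $f_0$, and any $g_0>0$. Then $\lambda$ is bounded below by a positive constant for $g\ge g_0$, and*

$$\mathcal A=2G_0\lambda\,\big[1+O(b^2)\big]\tag{12}$$

*uniformly for $g\ge g_0$ and $0<b\le1/\rho$. In particular, there is a width $b_0>0$ such that $\mathcal A>0$ for all $b<b_0$ and all $g\ge g_0$.*

The direction has a simple origin. The two reservoirs emit equal particle fluxes, but the cold flux contains more slow particles. A magnon with $\Lambda$ near zero couples more strongly to slow particles, through the weight $L$ in Eq. (9). It is therefore carried along by the cold flux, towards the hot reservoir.

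**Limiting regimes.** For strong repulsion, $gb\gg1$, and arbitrary temperatures,

$$\mathcal A=\frac{4J}{\pi gP}\Big[1+O(b^2)+O\big((gb)^{-2}\big)\Big].\tag{13}$$

The leading term does not depend on the pulse.

For low temperatures and arbitrary fixed repulsion, with $\mu_1=k_F^2/2$ and $\nu=2k_F/g$,

$$\lambda=\frac{\pi^2(T_2^2-T_1^2)}{6k_F^3}\,\frac{\nu^3}{(1+\nu^2)\left[(1+\nu^2)\arctan\nu-\nu\right]}+O(T_2^4).\tag{14}$$

The quadratic temperature law of Ref. [4] thus holds at every coupling. For degenerate and for Boltzmann reservoirs, respectively, the leading term of Eq. (13) becomes

$$\mathcal A\simeq\frac{T_2^2-T_1^2}{\pi^2g\rho^3},\qquad \mathcal A\simeq\frac{4\sqrt2}{\pi^{3/2}g}\left(\sqrt{T_2}-\sqrt{T_1}\right).\tag{15}$$

**Comparison with the spin chain.** For large $g$, the substitution $\Lambda=(g/2)\cot(\kappa/2)$ gives

$$\rho v=\frac{2P}g\sin\kappa+O(g^{-2}).\tag{16}$$

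This is the magnon velocity of the Heisenberg chain of Ref. [4], with exchange coefficient $\alpha=P$, now at any temperature.

Reference [4] takes different values of $\alpha$ on the two sides of the flip. Its fixed-energy estimate of the ratio of currents corresponds to $\mathcal A\simeq(T_2^2-T_1^2)/(4\pi^2\rho^4)$, which is independent of $g$. In the ballistic steady state the pressure is uniform, so that contribution is absent. The remaining current has the same direction and temperature dependence, but is smaller by a factor $4\rho/g$. It comes from the $O(g^{-2})$ term in Eq. (16), which the Heisenberg chain omits.

## Conclusions

We have derived the thermally generated spin current of a two-terminal device from its microscopic Hamiltonian. For a localized flip, the current points towards the hot reservoir at any repulsion and any temperature difference. At strong coupling it is fixed by the heat current and the pressure, both of which can be measured in the polarized gas.

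Our results concern one impurity in a long reflectionless link. We have not estimated how fast the limit (10) is approached. Equations (8) and (10) also hold for wide pulses, but we make no claim about the sign of $\mathcal A$ in that case.

## Methods

**Mapping onto free fermions.** Write $\theta_y=\theta(y-x)$, $z=g/2+i\Lambda$ and $s=1-\sqrt g\,r$, omitting $\Lambda$ where possible. Let $\delta_y$ be a position eigenvector. Then

$$|s|=1,\qquad s^\dagger r=-r^\dagger,\qquad |r(k)|^2=2\pi L(k-\Lambda),$$

and $e_y=r\delta_y$ is the normalized orbital $e_y(x)=\sqrt g\,\theta(y-x)e^{-z(y-x)}$.

The operator $r$ spreads a wave function only to the left, so $U_y=s\theta_y+(1-\theta_y)$ is an isometry. From $\sqrt g\,r^{-1}=z-ip$ and $i[p,\theta_y]=-|\delta_y\rangle\langle\delta_y|$ we obtain

$$U_y(\Lambda)U_y(\Lambda')^\dagger+|e_y(\Lambda)\rangle\langle e_y(\Lambda')|=M_{y,0}(\Lambda,\Lambda').\tag{17}$$

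At $\Lambda=\Lambda'$ this says that $e_y$ spans the orthogonal complement of the range of $U_y$. Hence $M$ is unitary and $M(\Lambda,\Lambda')M(\Lambda',\Lambda'')=M(\Lambda,\Lambda'')$.

Fix the total particle number $N$. A state with one spin down is a function $\Phi(y)$ of the impurity position, with values in the space of $N-1$ spinless fermions. Let $\Gamma(A)$ apply $A$ to every particle, and let $\psi^\dagger(h)$ create a fermion in the orbital $h$. We map $\Phi$ to a state of $N$ spinless fermions by

$$W(\Lambda)\Phi=\int dy\,W_y\Phi(y),\qquad W_y=\psi^\dagger(e_y)\Gamma(U_y).$$

This map is bounded, since $\|W^\dagger\Psi\|^2\le\int dy\,\|\psi(e_y)\Psi\|^2\le4N\|\Psi\|^2/g$. With $H_0$ the free Hamiltonian, we claim that

$$W(\Lambda)e^{-iHt}=e^{-iH_0t}W(\Lambda),\qquad \int\frac{d\Lambda}{2\pi}\|W(\Lambda)\Phi\|^2=\|\Phi\|^2.\tag{18}$$

For the first identity, note that $W^\dagger$ sends a Slater determinant of plane waves to a multiple of

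$$\det\Big[\,e^{ik_jy}\ ,\ \big(i(k_j-\Lambda)+\tfrac g2\,\mathrm{sgn}(x_l-y)\big)e^{ik_jx_l}\Big].$$

This is the known determinant form of McGuire's wave function [5,12]. Consider a $2\times2$ minor of the columns $y$ and $x_l$, say with rows 1 and 2. It is continuous at $x_l=y$, with value $i(k_2-k_1)e^{i(k_1+k_2)y}$. Its derivative $\partial_{x_l}-\partial_y$ jumps there by $2g$ times this value, which is the contact condition for Eq. (3). Thus $HW^\dagger=W^\dagger H_0$ on Schwartz functions. These are preserved by the free evolution, and the first identity follows.

For the second identity, take $y<y'$ and let $\mathbf 1_I$ project on $I=(y,y')$. Direct calculation gives

$$\begin{gathered}\langle e_y,e_{y'}\rangle=e^{-z(y'-y)},\qquad U_y^\dagger e_{y'}=\mathbf 1_Ie_{y'},\qquad U_{y'}^\dagger e_y=-\mathbf 1_Ir^\dagger\delta_y,\\ S:=U_y^\dagger U_{y'}=1+\mathbf 1_I(s-1)\mathbf 1_I.\end{gathered}\tag{19}$$

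The anticommutation relations then yield

$$W_y^\dagger W_{y'}=e^{-z(y'-y)}\Gamma(S)+\psi^\dagger(\mathbf 1_Ie_{y'})\,\Gamma(S)\,\psi(\mathbf 1_Ir^\dagger\delta_y).\tag{20}$$

The right-hand side continues analytically to $\mathrm{Re}\,z\ge g/2$. In this half-plane $|s|\le1$, so $\|S\|\le1$, and also $\|S-1\|\le g/\mathrm{Re}\,z$.

Let $\Phi$ be continuous and compactly supported in all coordinates. The function

$$F(z)=\iint_{y<y'}dy\,dy'\,\langle\Phi(y),W_y^\dagger W_{y'}\Phi(y')\rangle$$

is then bounded and analytic, with $2\,\mathrm{Re}F=\|W(\Lambda)\Phi\|^2$ on the boundary. Poisson's formula and monotone convergence give

$$\int\frac{d\Lambda}{2\pi}\|W(\Lambda)\Phi\|^2=\lim_{z\to+\infty}z\,\mathrm{Re}F(z).$$

The first term of Eq. (20) contributes $\|\Phi\|^2$ to this limit. The second contributes only $O(z^{-2})$ to $F$, because both of its orbitals have $L^1$ norm $O(1/z)$. This proves Eq. (18) on a dense set, and hence for all $\Phi$.

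**Position of the impurity.** Equation (6) gives $\partial_yM_{y,0}=-i(\Lambda-\Lambda')|e_y(\Lambda)\rangle\langle e_y(\Lambda')|$. By Eq. (17) and antisymmetry,

$$\partial_y\Gamma(M_{y,0})=-i(\Lambda-\Lambda')\,W_y(\Lambda)W_y(\Lambda')^\dagger.$$

Integrating from $y=-\infty$, we find

$$W(\Lambda)\,\theta(y-X)\,W(\Lambda')^\dagger=\frac{1-\Gamma(M_{y,0}(\Lambda,\Lambda'))}{i(\Lambda-\Lambda')}.\tag{21}$$

We now regard $W$ as one isometry into vector-valued functions of $\Lambda$, with measure $d\Lambda/2\pi$. Write such a function as $\zeta(\Lambda)=\int dR\,e^{-i\Lambda R}\tilde\zeta(R)$. The projector $\Pi$ on $R>0$ has kernel $[i(\Lambda-\Lambda')+0]^{-1}$. With the unitary $B(\Lambda)=\Gamma(M_{y,0}(\Lambda,0))$, Eq. (21) reads

$$W\theta(y-X)W^\dagger=\Pi-B\Pi B^\dagger.$$

Differences of this form are familiar from the theory of model spaces [13].

Letting $y\to\infty$ shows that $WW^\dagger\le\Pi$, so $\Pi W=W$. Therefore, for a normalized initial state with $\varphi=W\Phi$,

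$$\mathrm{Prob}(X(t)>y)=\|\Pi\zeta\|^2,\qquad \zeta=B^\dagger e^{-iH_0t}\varphi.\tag{22}$$

This is the probability that $R>0$, where $R$ has density $\|\tilde\zeta(R)\|^2$. The characteristic function of $R$ is $\int\langle\zeta(\Lambda+\eta),\zeta(\Lambda)\rangle\,d\Lambda/2\pi$.

For the flip (4) of a polarized state $\Psi$, we have $\Phi(y)=f(y)\psi(\delta_y)\Psi$. Since $\partial_y\Gamma(U_y)=-\sqrt g\,W_y\psi(\delta_y)$, an integration by parts gives

$$\varphi(\Lambda)=g^{-1/2}\int du\,f'(u)\,\Gamma(U_u)\Psi.\tag{23}$$

In a Gaussian state with trace-class one-body matrix $C$, the average of $\Gamma(A)$ is $\det[1+C(A-1)]$. The normalized average of $\langle\zeta(\Lambda),\zeta(\Lambda')\rangle$ in the cloud $C_\ell$ is thus given by Eq. (7) with two changes. The factor $\rho$ is replaced by $\mathrm{Tr}f^2C_\ell$, which tends to $\rho$. The operator $\sqrt n(\cdots)\sqrt n$ is multiplied by $\mathbf 1_{|x|<\ell}$ on both sides.

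**Thermodynamic limit.** By Eq. (17), the operator $\sqrt n(\cdots)\sqrt n$ in Eq. (7) equals $A_0+A_t$, where

$$\begin{aligned}A_0&=\sqrt n\,\big[U_u(\Lambda')^\dagger U_{u'}(\Lambda')-1\big]\sqrt n,\\ A_t&=-i(\Lambda-\Lambda')\sqrt n\,U_u(\Lambda)^\dagger r_\Lambda\,\Delta\,r_{\Lambda'}^\dagger U_{u'}(\Lambda')\sqrt n,\end{aligned}$$

and $\Delta=\theta(y-x-pt)-\theta(u-x)$. The operator $A_0$ is trace class by Eq. (19), since $\mathbf 1_I\sqrt n$ is Hilbert–Schmidt.

For $A_t$, put $\xi_t=(y-u)/t$, $D_\tau=e^{i(p^2/2-\xi_tp)\tau}$ and $d_\tau=D_\tau\delta_u$. Differentiating $\theta(u+\xi_t\tau-x-p\tau)$ with respect to $\tau$ gives

$$\Delta=\frac12\int_0^td\tau\,\big\{\xi_t-p,\ |d_\tau\rangle\langle d_\tau|\big\}.$$

This holds as a quadratic form on the Sobolev space $H^2$, which contains the range of $r^\dagger U\sqrt n$. Hence $A_t$ is an integral of rank-two operators built from the vectors

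$$V^j_\tau=\sqrt n\,r\,(\xi_t-p)^jd_\tau-\sqrt g\,\sqrt n\,\theta_u\,|r|^2(\xi_t-p)^jd_\tau,\qquad j=0,1,\tag{24}$$

and their counterparts with $r_{\Lambda'}$ and $\theta_{u'}$. These vectors are continuous in $\Lambda$ and bounded in $L^2$, uniformly in $\tau$ and locally uniformly in $\Lambda$ and $\xi_t$. The trace norm therefore satisfies

$$\|A_t\|_1\le\mathrm{const}\cdot|\Lambda-\Lambda'|\,t.\tag{25}$$

It follows that the finite-cloud determinants converge to those in Eq. (7). They are averages of contractions, so their moduli are at most one. The finite-cloud kernels thus converge pointwise to the continuous kernel $K$.

Equation (19) also shows that $w$ is local. It is unchanged if the gas is replaced by the finite Gaussian state with one-body matrix $\chi n\chi$, where $0\le\chi(x)\le1$ is a cutoff equal to one on an interval containing the support of $f$. Applying Eq. (18) to that state gives $\int w=1$.

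By Scheffé's lemma, the diagonals of the kernels converge in $L^1$. The inequality $|K(\Lambda,\Lambda')|^2\le K(\Lambda,\Lambda)K(\Lambda',\Lambda')$ then gives convergence of the kernels in $L^2$, and convergence of the characteristic functions. The transposed kernels are density matrices in the variable $\Lambda$. Density matrices that converge weakly to a density matrix converge in trace norm [14]. Thus Eq. (22) passes to the limit, and the limiting $R$ has a density. The inversion formula for characteristic functions [15] gives Eq. (8).

**Long times.** Put $y=\xi t$ and evaluate $K$ at $(\Lambda+\eta/t,\Lambda)$. Then $A_0$ is independent of $t$. The trace norm of $A_t$ is bounded by Eq. (25), while its operator norm is at most $4|\eta|/(gt)$. Hence $A_t\to0$ in Hilbert–Schmidt norm.

To find its trace, let $t\to\infty$ at fixed $\tau/t>0$. For a free particle,

$$D_\tau^\dagger\theta_uD_\tau=\theta\big(u-x+(p-\xi_t)\tau\big)\to\theta(p-\xi)$$

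strongly, and likewise for $\theta_{u'}$. The vectors (24) and their counterparts therefore equal

$$D_\tau\sqrt n\,\sigma(p)\,r\,(\xi-p)^j\delta_u+o(1),$$

where $\sigma(k)$ is $\overline{s(k)}$ for $k>\xi$ and $1$ otherwise. Since $|\sigma|=1$, dominated convergence in $\tau/t$ gives

$$\mathrm{Tr}A_t\to i\eta\,m_\xi(\Lambda),\qquad m_\xi(\Lambda)=\int dk\,n(k)(k-\xi)L(k-\Lambda).$$

The regularized determinant $\det(1+A)e^{-\mathrm{Tr}A}$ is continuous in Hilbert–Schmidt norm [14]. Consequently

$$\frac1{2\pi}K_{\xi t,t}(\Lambda+\eta/t,\Lambda)\to w(\Lambda)\,e^{i\eta m_\xi(\Lambda)}.$$

The modulus of the left-hand side is at most $\frac12[w(\Lambda+\eta/t)+w(\Lambda)]$, which converges in $L^1$. We may therefore integrate over $\Lambda$. By Lévy's continuity theorem, $R/t$ converges in distribution to $m_\xi(\Lambda)$.

The function $m_\xi$ is real analytic. It is not identically zero, because the Fourier transform of $L$ has no zeros. The limiting distribution thus has no atom at zero. Since $m_\xi$ has the sign of $v-\xi$, Eq. (10) follows.

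**Direction of the magnon velocity.** The exponents of $n_1$ and $n_2$ are linear in $k^2$, so the two functions cross at most once for $k>0$. The condition $\int_0^\infty k(n_1-n_2)\,dk=0$ forces a crossing at some $k_*$, with $n_1>n_2$ below it. The same is true for $T_1=0$. For a strictly decreasing function $h$ of at most polynomial growth, it follows that

$$\int_0^\infty k(n_1-n_2)h\,dk=\int_0^\infty k(n_1-n_2)\,[h(k)-h(k_*)]\,dk>0.\tag{26}$$

The choice $h=-k^2$ gives $J>0$. For $\Lambda\ge0$ and $k>0$ we have $L(k-\Lambda)\ge L(k+\Lambda)$, and so

$$m_0(\Lambda)\ge\int_0^\infty k(n_1-n_2)L(k+\Lambda)\,dk>0.$$

Every magnon with $\Lambda\ge0$ thus moves to the hot side, and Eq. (10) becomes

$$\mathcal A=\int w\,\mathrm{sgn}\Lambda\;d\Lambda+2\int_{\mathcal E}w\,d\Lambda.\tag{27}$$

To control $\mathcal E$, set $Q=L(k-\Lambda)/L(\Lambda)$. Using $\langle k\rangle=0$, we obtain

$$v(\Lambda)=\frac{\langle k^2(2\Lambda-k)Q\rangle}{(\Lambda^2+g^2/4)\langle Q\rangle}.\tag{28}$$

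Both $Q$ and $1/Q$ are at most $2(1+4k^2/g_0^2)$. Hence $v$ has the sign of $\Lambda$ outside a bounded interval independent of $g\ge g_0$, and $\mathcal E$ lies in that interval.

On this interval, the numerator of Eq. (28) is $2\Lambda\langle k^2\rangle-\langle k^3\rangle+O(g^{-2})$. Therefore

$$\lambda=J/P+O(g^{-2}).\tag{29}$$

The numerator is jointly continuous in $\Lambda$ and $1/g\in[0,1/g_0]$, and it is positive at $\Lambda=0$. By compactness, $\lambda$ has a positive lower bound. Finally, the estimate $|Q-1|\le2|k|/g+4k^2/g^2$ holds for all $\Lambda$ and turns Eq. (28) into Eq. (16).

**Localized flips.** In this subsection $\rho=1$, $b\le1$ and $\beta=\min(b,1/g)$. Constants $C$ depend only on the reservoirs, $f_0$ and $g_0$.

We compute $w$ in the finite state $\chi n\chi$, with a smooth cutoff $\chi(x)=\chi_0(x/b)$ supported in $[-b,b]$. Then $2\pi w$ is the ensemble average of $\|\varphi(\Lambda)\|^2$. Let $2\pi w_1$ be the average of $\sum_j\|r(p_j)f(x_j)\Psi\|^2$. The sectors with $N\le1$ contribute equally to $w$ and $w_1$. Moreover,

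$$w_1(\Lambda)=\langle G(\Lambda-k)\rangle,\qquad G(\omega)=\int\frac{dq}{2\pi}|\hat f(q)|^2L(q-\omega).$$

The function $G$ is even, and its Fourier transform is bounded by $e^{-g|x|/2}\mathbf 1_{|x|\le b}$. Thus $|G''|\le C\beta^3$ and $G(\omega)=G_0+O(\omega^2\beta^3)$. With $\langle k\rangle=0$, this gives

$$\int w_1\,\mathrm{sgn}\Lambda\;d\Lambda=\Big\langle\int_{-k}^kG\,d\omega\Big\rangle=O(\beta^3),\qquad \int_{\mathcal E}w_1\,d\Lambda=G_0\lambda+O(\beta^3).\tag{30}$$

It remains to bound the sectors with $N\ge2$. The $N$-particle block $\varrho_N$ of the Gaussian state is at most $\Gamma(\chi n\chi)$, as one sees in the eigenbasis of $\chi n\chi$. The latter operator is a mixture of unnormalized Slater determinants of the orbitals $\chi e^{ik_jx}$, with weight $\frac1{N!}\prod_jn(k_j)\frac{dk_j}{2\pi}$.

Subtract the first orbital from the second, which leaves the determinant unchanged. The quantity $\|h\|^2+b^2\|h'\|^2$ is at most $Cb^3(k_1^2+k_2^2)$ for this difference, and at most $Cb(1+k_j^2)$ for each of the other orbitals. Hadamard's inequality gives

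$$E_N:=\mathrm{Tr}\,\varrho_N\Big(1+b^2\sum_jp_j^2\Big)\le\frac{C^Nb^{N+2}}{N!},\qquad N\ge2.\tag{31}$$

By Eq. (18), sector $N$ contributes at most $CNE_N/b$ to $\int w$ and to $\int w_1$. By Eq. (23) and $|r|^2\le4/g$, it contributes at most $CNE_N/(gb)$ to their pointwise values. Summing over $N\ge2$,

$$\|w-w_1\|_{L^1}\le Cb^3,\qquad \|w-w_1\|_{L^\infty}\le Cb^3/g.\tag{32}$$

At large $g$, the first integral in Eq. (27) needs a further bound. Let $\Psi_<$ be the restriction of $\Psi$ to $x_1<\dots<x_N$, extended by zero. It has a square-integrable gradient, because $\Psi$ vanishes when two coordinates coincide. The definition of $W$ gives

$$\varphi=\sum_{\pi\in S_N}\mathrm{sgn}(\pi)\,\pi\sum_{j=1}^NY_j(\mathbf p)f(x_j)\Psi_<,\qquad Y_j(\mathbf k)=r(k_j)\prod_{i<j}s(k_i).$$

As functions of $\Lambda$, the $Y_j$ are the classical Takenaka–Malmquist functions [13].

Let $\varphi^0$ be the same expression with $Y_j(\mathbf 0)$ in place of $Y_j(\mathbf p)$. Then $\|\varphi^0(\Lambda)\|^2$ is even in $\Lambda$. Indeed, different permutations have disjoint supports, $f$ is real, and $\Lambda\to-\Lambda$ conjugates $Y_j(\mathbf 0)$.

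We have $|s(k)-s(0)|\le4|k|/g$ and $\int|r(k)-r(0)|^2d\Lambda/2\pi=2k^2/(g^2+k^2)$. Hence $Y_j(\mathbf k)-Y_j(\mathbf 0)$ has norm at most $4\sum_i|k_i|/g$ in $L^2(d\Lambda/2\pi)$. Using $\|\Psi_<\|=\|\Psi\|/\sqrt{N!}$, and including the $\Lambda$ integration in the norms, we find

$$\|\varphi-\varphi^0\|\le\frac{CN^2\sqrt{N!}}{g\,b^{3/2}}\big(\|\Psi\|+b\|\nabla\Psi\|\big),\qquad \|\varphi\|+\|\varphi^0\|\le\frac{CN}{\sqrt b}\|\Psi\|.$$

The product of these bounds controls the integral against $\mathrm{sgn}\Lambda$. Sector $N$ therefore contributes at most $CN^3\sqrt{N!}\,E_N/(gb^2)$ in modulus to $\int w\,\mathrm{sgn}\Lambda$. The same bound holds for $w_1$, by comparing $r(p_j)$ with $r(0)$. By Eq. (31), the sum over $N\ge2$ is $O(b^2/g)$.

Together with Eq. (32), this shows that replacing $w$ by $w_1$ in Eq. (27) costs at most $C\min(b^3,b^2/g)=Cb^2\beta$. Equation (30) then gives

$$\mathcal A=2G_0\lambda+O(b^2\beta).$$

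Since $\hat f_0(0)\ne0$, there are constants $c,\epsilon>0$ such that

$$G_0\ge c\int_{-\epsilon}^{\epsilon}L(q/b)\,dq=\frac{2cb}\pi\arctan\frac{2\epsilon}{gb}\ge\frac\beta C.$$

With the lower bound on $\lambda$, this proves Eq. (12). Equation (13) follows from Eq. (29) and the estimate $|G_0/L(0)-1|\le4g^{-2}\int f'^2$, where $L(0)=2/(\pi g)$.

**Low and high temperatures.** At zero temperature, $m_0(\Lambda)=\int_{-k_F}^{k_F}kL(k-\Lambda)\,dk$. This function has the sign of $\Lambda$, and its slope at the origin is

$$m_0'(0)=\frac2\pi\Big[\arctan\nu-\frac\nu{1+\nu^2}\Big].$$

At low temperatures, $m_0$ and its derivative change by $O(T_2^2)$. The zeros stay in a bounded interval by Eq. (28), so there is exactly one, at $\Lambda=-\lambda$. Zero mass current makes $\mu_2-\mu_1$ exponentially small, and the Sommerfeld expansion gives

$$m_0(0)=\frac{\pi^2}6(T_1^2-T_2^2)\frac{L'(k_F)}{k_F}+O(T_2^4).$$

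Dividing by the slope yields Eq. (14). Its limit $\nu\to0$, with $k_F\simeq\pi\rho$, gives the first part of Eq. (15).

Boltzmann reservoirs emit the common flux $j=T_ie^{\mu_i/T_i}/2\pi$. Gaussian integration gives $J=j(T_2-T_1)$ and $P=j\sqrt{\pi/2}\,(\sqrt{T_1}+\sqrt{T_2})$, which yields the second part.

## Data availability

This work is analytical, and no data were generated.

## References

1. K. Uchida et al., Nature **455**, 778 (2008).
2. C. H. Wong, H. T. C. Stoof and R. A. Duine, Phys. Rev. A **85**, 063613 (2012).
3. S. Krinner, T. Esslinger and J.-P. Brantut, J. Phys.: Condens. Matter **29**, 343003 (2017).
4. R. E. Barfknecht, A. Foerster, N. T. Zinner and A. G. Volosniev, *Generation of spin currents by a temperature gradient in a two-terminal device*, arXiv:2101.02020.
5. J. B. McGuire, J. Math. Phys. **6**, 432 (1965).
6. O. Gamayun, A. G. Pronko and M. B. Zvonarev, Nucl. Phys. B **892**, 83 (2015); New J. Phys. **18**, 045005 (2016).
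7. O. Gamayun, O. Lychkovskiy, E. Burovski, M. Malcomson, V. V. Cheianov and M. B. Zvonarev, *The impact of the injection protocol on an impurity's stationary state*, arXiv:1708.07665.
8. F. T. Sant'Ana, *Relaxation dynamics of the impurity momentum in a one-dimensional Fermi gas*, arXiv:2611.32280.
9. O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
10. M. Mestyán, B. Bertini, L. Piroli and P. Calabrese, *Spin-charge separation effects in the low-temperature transport of 1D Fermi gases*, arXiv:1810.01089.
11. W. Aschbacher, V. Jakšić, Y. Pautrat and C.-A. Pillet, J. Math. Phys. **48**, 032101 (2007).
12. C. Recher and H. Kohler, J. Stat. Phys. **147**, 542 (2012).
13. S. R. Garcia, J. Mashreghi and W. T. Ross, *Introduction to Model Spaces and their Operators* (Cambridge University Press, 2016).
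14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chs. 2 and 9.
15. J. Gil-Pelaez, Biometrika **38**, 481 (1951).
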